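\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand\R{\mathbb{R}}

\begin{document}

\title{A Simple Proof of the Size-Sensitive Bound for\\ Discrepancy of Sparse Set Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit low discrepancy colorings of set systems on $n$ elements in which no element
belongs to more than $t$ sets. Bansal and Garg proved that one can efficiently find a
coloring in which each set $S$ has discrepancy $O((t\log n\log|S|)^{1/2})$. We give a
one-page proof of their theorem. The algorithm proposes a random sign for each element,
accepts it by the Metropolis rule for a Gaussian density, and starts afresh on the rejected
elements. The analysis needs only the Gaussian tail bound and the union bound (for
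$t<\log n$ the classical Beck-Fiala bound is already stronger). It involves no semidefinite
program and no martingale inequality. It also avoids the coupling of three walks that is
the main step of the shortest earlier proof we know. As a separate extension, we give a
short proof of that coupling lemma, which covers the Koml\'os setting.
\end{abstract}

\section{Introduction}

A set system consists of a ground set $V=\{1,\ldots,n\}$ and a family $\mathcal S$ of $m$
nonempty subsets of $V$. A coloring $\chi$ gives each element a sign $\pm1$, and its
discrepancy on a set $S$ is $|\chi(S)|$, where
\[ \chi(S)=\sum_{i\in S}\chi(i). \]
The goal is to make this small for all $S\in\mathcal S$ at once. An account of the subject
and of its algorithms can be found in \cite{BN26}.

\paragraph{Sparse Set Systems:}
A system is $t$-sparse if no element belongs to more than $t$ sets. Beck and Fiala
\cite{BF81} showed how to achieve discrepancy $2t-1$ for such systems, and conjectured that
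$O(t^{1/2})$ is possible. Partial coloring gives $O(t^{1/2}\log n)$ \cite{Sri97,Ban10}, and
Banaszczyk \cite{Ban98} obtained $O((t\log n)^{1/2})$ non-constructively. Bansal and Garg
\cite{BG16} improved on partial coloring algorithmically, with the bound
$O((t\log n\log|S|)^{1/2})$ for each set $S$. Their algorithm solves a semidefinite program
(SDP) at every step of a random walk. Its analysis uses Nikolov's theorem on vector
colorings \cite{Nik13} and Freedman's martingale inequality.

Stronger results have followed, each of which implies this bound. Banaszczyk's bound was
made algorithmic by SDPs \cite{BDG19}, by multiplicative weights \cite{LRR17} and by the
Gram-Schmidt walk \cite{BDGL19}. It was then surpassed by Bansal and Jiang \cite{BJ26}.
Recently Guo, Fang and Lu proved the Beck-Fiala and Koml\'os conjectures
\cite{GFL26a} (see also \cite{KL26}), and found a polynomial time algorithm based on a
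spectral potential \cite{GFL26b,Ban26}.

The simplest arguments come from work on online discrepancy, starting with \cite{ALS21}.
Liu, Sah and Sawhney \cite{LSS22} constructed a walk that preserves a Gaussian distribution
but leaves some elements uncolored. They observed that rerunning it on these elements gives
a full coloring, with discrepancy $O(t^{1/2}\log n)$ in our setting. Aden-Ali \cite{AA26}
reached $O((t\log n)^{1/2})$ by coupling three Gaussian Metropolis walks so that their steps
always add up to $\pm1$. His is the shortest route to the theorem of Bansal and Garg that we
know of, and most of its work goes into the coupling. Related walks for other densities
appear in \cite{SV26,AT26}.

\subsection{Our Results}

We give a simpler proof of the main theorem of \cite{BG16}.

\begin{thm}[Bansal and Garg]
\label{thm:main}
There is a randomized polynomial time algorithm that, given a $t$-sparse set system on
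$n\ge3$ elements, outputs a coloring $\chi$ such that with probability at least $1-5/n^2$,
\[ |\chi(S)|\le 22\,\big(t\,\ln n\,\ln(e|S|)\big)^{1/2}
   \qquad\text{for every } S\in\mathcal S. \]
In particular, the discrepancy is $O((t\log n\log s)^{1/2})$ if all sets have size at most
$s$, where $s\geq 2$.
\end{thm}

We write $\ln(e|S|)$ for $\log|S|$ only so that the bound makes sense for singletons.

The parts of the algorithm are not new. Rerunning a Gaussian-preserving walk and adding up
the variances of the runs is from \cite[Section 4]{LSS22}. The step is the Metropolis rule
\cite{MRR53}, and Lemma~\ref{lem:step} is essentially in \cite{AA26}. The plan of following
a set $S$ for only $O(\log|S|)$ phases is that of \cite{BG16}. Our contribution is the
observation that with this walk the plan succeeds by a union bound
(Lemma~\ref{lem:progress}). The SDP and energy argument of \cite{BG16}, the theta function
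estimates of \cite{LSS22} and the coupling of \cite{AA26} are then all unnecessary.

Bansal and Garg also treat the Koml\'os setting, where the incidence matrix is replaced by
a real matrix. For this we do need the coupling. In Section~\ref{s:ext} we construct it by
a short greedy argument, and so obtain a shorter proof of the following result as well. That
section is not used for Theorem~\ref{thm:main}.

\begin{thm}[Aden-Ali]
\label{thm:kom}
There is a randomized polynomial time algorithm that, given a real matrix $A$ with $n\ge3$
columns of $\ell_2$-norm at most $1$, outputs $\chi\in\{-1,1\}^n$ such that
$\|A\chi\|_\infty\le17(\ln n)^{1/2}$ with probability at least $1-12/n^2$.
\end{thm}

\section{Preliminaries}
\label{s:prel}

\subsection{Sparse Systems}
We index the coordinates of $\R^m$ by the sets. The incidence vector $a_i\in\{0,1\}^m$ of
element $i$ has $a_i(S)=1$ exactly when $i\in S$, so $\|a_i\|_2^2\le t$. As in \cite{BG16},
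small values of $t$ are left to the following classical result.

\begin{thm}[Beck and Fiala \cite{BF81}]
\label{thm:bf}
For a $t$-sparse set system, a coloring with $|\chi(S)|\le2t-1$ for all $S\in\mathcal S$ can
be found in deterministic polynomial time.
\end{thm}

If $t<\ln n$, then $2t-1<2(t\ln n)^{1/2}$, so Theorem~\ref{thm:main} holds. If $t\ge n^2$,
then every coloring has $|\chi(S)|\le n\le t^{1/2}$. So in Section~\ref{s:main} we may assume
\begin{equation}
\label{eq:range}
 \ln n\le t\le n^2,\qquad\text{and hence}\qquad m\le nt\le n^3.
\end{equation}

\subsection{Gaussians}
Let $f(w)\propto\exp(-\|w\|_2^2/2t)$ be the density of the Gaussian $N(0,tI)$ on $\R^m$. We
use the standard tail bound: if $Z\sim N(0,\sigma^2)$ and $k\ge0$, then
\begin{equation}
\label{eq:tail}
 \Pr\big[\,|Z|>\sigma\sqrt{2k}\,\big]\le2e^{-k}.
\end{equation}

\section{The Main Result}
\label{s:main}

\subsection{High-level Overview}
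Keep a point $w\in\R^m$, and add $\chi(i)a_i$ to it whenever an element $i$ is colored. The
displacement of $w$ then records the signed discrepancy of every set. If $w$ starts as a
Gaussian and every step preserves its distribution, this displacement is a difference of two
Gaussians, however many steps are taken.

\paragraph{Limitations of a single walk:}
For parity reasons, a walk that always moves by $\pm a_i$ cannot preserve a Gaussian
\cite{LSS22}. So some elements must be skipped and tried again in a later phase. Coloring
everything takes about $\log n$ phases, and charging each set for all of them gives only
$O(t^{1/2}\log n)$.

\paragraph{New idea:}
A Metropolis step is accepted with probability at least $1/4$ \emph{wherever the walk is}.
So every set loses its uncolored elements at a geometric rate, although the algorithm makes
no effort to ensure this. After $O(\log|S|)$ phases only $O(\log n)$ elements of $S$ remain,
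and their colors do not matter.

\subsection{Algorithm}
Call an element \emph{alive} if it has not been colored yet. Let $p=\lceil4\ln(en)\rceil$.

\begin{enumerate}
\item For each phase $r=1,\ldots,p$:
  \begin{enumerate}
  \item Draw a fresh $w\sim N(0,tI)$.
  \item Try each alive element $i$ once, in increasing order, as follows. Pick a uniform
  sign $\varepsilon\in\{-1,1\}$ and \emph{accept} it with probability
  \[ \min\Big\{1,\ \frac{f(w+\varepsilon a_i)}{f(w)}\Big\}. \]
  If it is accepted, set $\chi(i)=\varepsilon$ and replace $w$ by $w+\varepsilon a_i$.
  Otherwise change nothing.
  \end{enumerate}
\item Color the elements that are still alive arbitrarily.
\end{enumerate}

The ratio above is $\exp(-(2\varepsilon\langle w,a_i\rangle+\|a_i\|_2^2)/2t)$, so the
algorithm takes $O((n+\sum_S|S|)\log n)$ operations.\footnote{We work with exact reals, but
$O(\log n)$ bits suffice. An error of at most $\eta$ in each coordinate of $w$ changes an
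acceptance probability by at most $\eta$. The error does not grow during a phase, because
the steps are integer vectors, and there are at most $np$ trials.}

\subsection{Analysis}
We start with two properties of a single trial. They hold for any vector $a_i\in\R^m$ with
$\|a_i\|_2^2\le t$.

\begin{lemma}
\label{lem:step}
(i) If $w\sim N(0,tI)$ before a trial, then $w\sim N(0,tI)$ after it.
(ii) For every value of $w$, the trial is accepted with probability at least $1/4$.
\end{lemma}
\begin{proof}
(i) The density of probability mass that moves from a point $y$ to $y+\varepsilon a_i$ is
$\frac12\min\{f(y),f(y+\varepsilon a_i)\}$. The density that moves from
$y+\varepsilon a_i$ to $y$ is the same. So the density at $y$ does not change.

(ii) With probability at least $1/2$ we have $\varepsilon\langle w,a_i\rangle\le0$. Then
$\|w+\varepsilon a_i\|_2^2\le\|w\|_2^2+t$, and $\varepsilon$ is accepted with probability at
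least $e^{-1/2}>1/2$.
\end{proof}

The first property controls the discrepancy that a set collects in the early phases.

\begin{lemma}
\label{lem:early}
Fix $S\in\mathcal S$ and $1\le\ell\le p$. The colors given to elements of $S$ in the first
$\ell$ phases add up to $Y-X$, where each of $X$ and $Y$ has distribution $N(0,t\ell)$.
\end{lemma}
\begin{proof}
Let $X_r$ and $Y_r$ be the values of the coordinate $w(S)$ at the start and at the end of
phase $r$. The colors given to elements of $S$ in this phase add up to $Y_r-X_r$, so we take
$X=\sum_{r\le\ell}X_r$ and $Y=\sum_{r\le\ell}Y_r$. The $X_r$ are independent $N(0,t)$
variables by construction.

Now condition on everything that happened before phase $r$. This fixes the list of elements
tried in phase $r$, while its starting point is still $N(0,tI)$. Applying
Lemma~\ref{lem:step}(i) to each trial on the list shows that $Y_r$ is $N(0,t)$ under this
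conditioning. Hence the $Y_r$ are also independent $N(0,t)$ variables. (We do not need $X$
and $Y$ to be independent of each other.)
\end{proof}

The second property shows that every set makes progress.

\begin{lemma}
\label{lem:progress}
Fix $S\in\mathcal S$, $1\le\ell\le p$ and an integer $k\ge1$. The probability that $S$ has at
least $k$ alive elements after $\ell$ phases is at most $(|S|\,e^{-\ell/4})^k$.
\end{lemma}

We first deduce the theorem, and then return to the lemma.

\begin{proof}[Proof (Theorem~\ref{thm:main})]
Fix $S\in\mathcal S$ and let
\[ \ell=\lceil4\ln(e|S|)\rceil\le5\ln(e|S|),\qquad k=\lceil5\ln n\rceil\le6\ln n. \]
Note that $\ell\le p$ and $|S|e^{-\ell/4}\le1/e$. By Lemma~\ref{lem:early} and
\eqref{eq:tail}, with probability at least $1-4e^{-k}$ the first $\ell$ phases contribute at
most $2\sqrt{2t\ell k}$ to $|\chi(S)|$. By Lemma~\ref{lem:progress}, with probability at
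least $1-e^{-k}$ fewer than $k$ elements of $S$ are alive after these phases, and each of
them contributes at most $1$. So with probability at least $1-5/n^5$,
\[ |\chi(S)|\le2\sqrt{2t\ell k}+k
   \le2\sqrt{60}\,\big(t\ln n\ln(e|S|)\big)^{1/2}+6\,(t\ln n)^{1/2}, \]
where we used $\ln n\le t$ from \eqref{eq:range}. As $2\sqrt{60}+6<22$, a union bound over
the at most $n^3$ sets completes the proof.
\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem:progress})]
Fix $k$ elements of $S$. They all stay alive for $\ell$ phases only if their $k\ell$ trials
are all rejected. Consider these trials in the order in which they occur. By
Lemma~\ref{lem:step}(ii), each is rejected with probability at most $3/4\le e^{-1/4}$,
conditioned on the entire past. So all are rejected with probability at most $e^{-k\ell/4}$.
There are at most $|S|^k$ ways to choose the $k$ elements.
\end{proof}

\section{Extensions}
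\label{s:ext}

In the Koml\'os setting the columns are normalized to $t=1$, and the additive term $k$ above
is no longer affordable. Aden-Ali's algorithm leaves no element alive, thanks to the
following lemma. The statement is his, and the proof is new to our knowledge.

\begin{lemma}[\cite{AA26}]
\label{lem:coupling}
For $j=1,2,3$, let $q_j^+,q_j^-\in[0,1/3]$ satisfy $s_j:=q_j^++q_j^-\ge1/3$. Then one can
sample $\delta\in\{-1,0,1\}^3$ with $\Pr[\delta_j=\pm1]=q_j^\pm$ for each $j$, such that
$\delta_1+\delta_2+\delta_3\in\{-1,1\}$ always.
\end{lemma}
\begin{proof}
The allowed values of $\delta$ are the six \emph{singles} $\pm e_j$ and the six
\emph{triples}, namely the vectors in $\{-1,1\}^3$ in which both signs occur. We put
non-negative weights on these, always keeping the total weight of the vectors with
$\delta_j=\pm1$ equal to $q_j^\pm$. It suffices to make the overall weight equal to $1$.

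Start with weight $q_j^\pm$ on $\pm e_j$, so the overall weight is $s_1+s_2+s_3\ge1$. Suppose
a triple is the sum of three singles of positive weight. Subtracting $x$ from the weight of
each of these singles and adding $x$ to that of the triple preserves the constraints, and
lowers the overall weight by $2x$. Increase $x$ until the overall weight is $1$ or a single
is used up, and in the latter case repeat. This happens at most six times.

It remains to check that the overall weight is at most $1$ when no such move is available.
Suppose first that both $\pm e_j$ are used up for some $j$, say $j=1$. Then the triples weigh
$s_1$, and the overall weight is $s_1+(s_2-s_1)+(s_3-s_1)\le\frac23+\frac23-\frac13=1$.
Otherwise, choose a remaining single for each $j$. The three have the same sign, say $+$, or
we could move. No negative single remains, as we could swap it in and move. So every vector
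of positive weight has a coordinate $+1$, and the overall weight is at most
$q_1^++q_2^++q_3^+\le1$.
\end{proof}

The rest of the argument follows \cite{AA26}.

\begin{proof}[Proof (Theorem~\ref{thm:kom})]
Take $t=1$, and let $a_1,\ldots,a_n$ be the columns of $A$. Draw $w_1,w_2,w_3\sim N(0,I)$.
For $i=1,\ldots,n$ in turn, let
\[ q_j^\pm=\tfrac13\min\{1,\ f(w_j\pm a_i)/f(w_j)\}. \]
The two ratios have product $\exp(-\|a_i\|_2^2)>1/4$. So their sum exceeds $1$, and
$q_j^++q_j^-\ge1/3$. Sample $\delta$ by Lemma~\ref{lem:coupling}, add $\delta_ja_i$ to each
$w_j$, and set $\chi(i)=\delta_1+\delta_2+\delta_3$.

Viewed on its own, $w_j$ makes the trial of Section~\ref{s:main} with probability $2/3$ and
stays put otherwise. So it remains $N(0,I)$ by Lemma~\ref{lem:step}(i). Now $A\chi$ is the
sum of the three final points minus the three initial ones. By \eqref{eq:tail} with
$k=4\ln n$, a given coordinate of $A\chi$ exceeds $6\sqrt{8\ln n}<17(\ln n)^{1/2}$ in
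absolute value with probability at most $12/n^4$. Rows of $\ell_1$-norm at most $1$ always
meet the bound. Every other row has squared $\ell_2$-norm above $1/n$, so there are at most
$n^2$ of them, and a union bound finishes the proof.
\end{proof}

\end{document}
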